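# 5D Black Rings across Flop Transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The M-theory lift of 4D multicenter BPS black holes is known to give 5D black rings in Taub-NUT, as long as the moduli stay in one Kähler cone. We extend this correspondence to the extended Kähler cone. Once a flop is crossed, harmonic functions no longer suffice: the 4D solution acquires D2-D0 sources with exactly the density of filled Fermi halos. We prove that at large electric charge there are regular, causal multi-ring solutions whose dipole charges lie in arbitrary phases, whatever the phase of the vacuum. We also give solutions in closed form and compute the corrections to the charge and radius of a ring.

## 1. Introduction

Gaiotto, Strominger and Yin [1] showed that the multicenter BPS black holes of type IIA on a Calabi-Yau threefold [2,3] lift to 5D black rings and black holes in Taub-NUT space with flux. Such rings were also found in [4,5]. This supported the proposal [6]

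$$Z_{5D}=Z_{4D},\tag{1.1}$$

by matching each ring with a 4D bound state. The 4D-5D connection has since been taken off shell [7] and, in minimal supergravity, turned into a classification [8]. Rings have also been identified in the Gopakumar-Vafa invariants of one-modulus threefolds [9].

These constructions use a single cubic prepotential, which is a real restriction. The moduli at the horizon of a ring are proportional to its dipole charge $p$. So in a given vacuum, [1] describes only rings with $p$ in the Kähler cone of that vacuum. But Kähler cones are joined to one another by flops [10], and the 5D spectrum is not expected to jump between them [11]. The rings of every phase should then be present in every vacuum.

For static electric black holes this is understood, since the same harmonic functions serve on both sides of a flop [11,12,13]. Rings are harder. Their magnetic field sources electric charge through the Chern-Simons coupling. That coupling jumps at a wall, and the position of the wall depends on the electric field being solved for. The linear BPS equations become a free boundary problem.

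We will solve this problem for any number of rings, black holes and walls, at large electric charge. To our knowledge these are the first black rings that cross a flop. Their 4D reduction is a Bates-Denef solution with extra D2-D0 sources, which form a continuous stack of the filled halos of [14,15]. These shift the charge of a ring at the same order as the Chern-Simons shift in [1].

Section 2 recalls the solutions in one phase. Section 3 constructs solutions across flops, and section 4 proves their regularity. Section 5 gives a family in closed form. Section 6 derives the 4D description and works out the case of one ring and one D6-brane.

## 2. Multicenter BPS solutions in one phase

We recall the solutions of [1,16] in the notation of [17]. The prepotential is $\mathcal F(Y)=\frac16D_{ABC}Y^AY^BY^C$, where $D_{ABC}$ are the intersection numbers. Subscripts on $\mathcal F$ denote derivatives, and $\mathcal F^{AB}$ is the inverse Hessian. The base is

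$$ds_X^2=V^{-1}(d\psi+A)^2+Vd\vec x^2,\qquad dA=*dV,\qquad V=v_\infty+\sum_i\frac{v_i}{r_i},\tag{2.1}$$

with $r_i=|\vec x-\vec x_i|$ and $\psi\sim\psi+4\pi$. Given harmonic functions $K^A$, put $b^A=K^A/V$ and

$$\begin{aligned}ds^2&=-\mathcal F^{-4/3}(dt+k)^2+\mathcal F^{2/3}ds_X^2,&k&=\mu(d\psi+A)+\omega,\\F^A&=-d\big[\mathcal F^{-1}Y^A(dt+k)\big]+\Theta^A,&\Theta^A&=d\big[b^A(d\psi+A)\big]-*dK^A.\end{aligned}\tag{2.2}$$

The moduli are $\mathcal F^{-1/3}Y^A$. This is a supersymmetric solution of the field equations whenever $Z_A\equiv\mathcal F_A(Y)$, $\mu$ and $\omega$ obey

$$\nabla^2Z_A=V\mathcal F_{ABC}\nabla b^B\cdot\nabla b^C,\tag{2.3}$$

$$\nabla\times\omega=V\nabla\mu-\mu\nabla V-VZ_A\nabla b^A.\tag{2.4}$$

Define $L_A$ and $M$ by

$$Z_A=L_A+\tfrac12VD_{ABC}b^Bb^C,\qquad\mu=M+\tfrac12b^AL_A+\tfrac16VD_{ABC}b^Ab^Bb^C,\tag{2.5}$$

and let $H=(V,K,L,2M)$. Then (2.4) reads

$$\nabla\times\omega=\tfrac12\langle H,\nabla H\rangle,\qquad\langle H,H'\rangle=2(VM'-MV')+K\cdot L'-L\cdot K'.\tag{2.6}$$

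A constant shift of $b$ changes $L$ and $M$ but none of the fields (2.2).

In one phase, (2.3) and the divergence of (2.6) say that $L$ and $M$ are harmonic. So $H=H_\infty+\sum_i\Gamma_i/r_i$ are the Bates-Denef functions, with D6-D4-D2-D0 charges $\Gamma_i$. Misner strings are absent if

$$\langle H,\Gamma_i\rangle\big|_{\vec x_i}=0.\tag{2.7}$$

The 4D solution is read off from

$$\begin{aligned}ds^2&=\frac{\Sigma^2}{V^2\mathcal F^{4/3}}\Big(d\psi+A-\frac{V^2\mu}{\Sigma^2}(dt+\omega)\Big)^2+\frac{V\mathcal F^{2/3}}{\Sigma}ds_4^2,\\ds_4^2&=-\Sigma^{-1}(dt+\omega)^2+\Sigma\,d\vec x^2,\qquad\Sigma^2=V\mathcal F^2-V^2\mu^2,\\z^A&=b^A+\frac{i\Sigma-V\mu}{V\mathcal F}\,Y^A .\end{aligned}\tag{2.8}$$

Since $g^{tt}=-(\Sigma^2-|\omega|^2)/(V\mathcal F^{2/3})$, $t$ is a time function when $\Sigma^2>|\omega|^2$.

The basic example of [1] has a D6-brane at the origin and a ring of charge $(0,p,q,2m)$ at distance $R$:

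$$V=v+\frac1r,\qquad K=\frac p{r_1},\qquad L=h+\frac q{r_1},\qquad M=m_\infty+\frac m{r_1}.\tag{2.9}$$

Its radius, and its total M2 charge in the flat limit $v=0$, are given by

$$2m\Big(v+\frac1R\Big)=p\cdot h,\qquad\tilde q_A=q_A+\tfrac12D_{ABC}p^Bp^C.\tag{2.10}$$

Near the ring $Z_A\simeq\mathcal F_A(p)/(Vr_1^2)$, so the moduli approach the ray of $p$.

## 3. 5D solutions across flops

The Kähler cones of threefolds related by flops are the phases of an open convex cone $\mathcal K$. They are separated by a locally finite set of walls $c_s\cdot Y=0$, on which $n_s$ hypermultiplets of charge $c_s$ become massless. Choose a reference phase, with intersection numbers $D$, and orient the $c_s$ so that $c_s\cdot Y>0$ there. Then [10,11]

$$\mathcal F=\tfrac16D_{ABC}Y^AY^BY^C+\tfrac16\sum_sn_s|c_s\cdot Y|^3\,\theta(-c_s\cdot Y).\tag{3.1}$$

The Hessian is continuous, while

$$\mathcal F_{ABC}=D_{ABC}-\sum_sn_s\,c_{sA}c_{sB}c_{sC}\,\theta(-c_s\cdot Y)\tag{3.2}$$

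jumps. We use two known properties [11,18].

1. Throughout $\mathcal K$, walls included, $\mathcal F>0$ and $\mathcal F_{AB}$ has signature $(+,-,\dots,-)$.
2. The map $Y\mapsto Z=\partial\mathcal F(Y)$ takes $\mathcal K$ one-to-one onto an open convex cone $\mathcal T$.

The inverse $Y(Z)$ is therefore analytic in each phase and has locally Lipschitz first derivatives everywhere. The image of a phase in $\mathcal T$ will also be called a phase. As in [11,13], we work in the two-derivative theory defined by (3.1).

We seek solutions of (2.3) and (2.4), with the couplings (3.2), for which $Z$ is $C^1$ and the walls have measure zero. These solve the field equations with no sources on the walls, for the following reason. Away from the walls they are the solutions of section 2. Since $\nabla^2Z$ is locally bounded, the metric, moduli and gauge potentials have square-integrable second derivatives locally. The gauge-invariant field equations contain $\mathcal F_{ABC}$ but not its derivatives, so no delta function can appear.

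There is also no anomaly inflow. On a wall $c_s\cdot F$ pulls back to $c_s\cdot\Theta$, which has no leg along $dt$ and so has vanishing square.

We now fix the data. In (2.1) let $v_\infty\ge0$ and let the $v_i$ be non-negative integers, with $V\not\equiv0$. Take

$$K=\epsilon\Big(p_\infty+\sum_i\frac{p_i}{r_i}\Big),\tag{3.3}$$

with $p_\infty=0$ if $v_\infty=0$. The vacuum $Z(\infty)=h$ may lie in any phase. The centers have arbitrary positions and are of three kinds.

- A *ring* has $v_i=0$ and $p_i$ in any phase. Its charge $q_i$ is the residue of $L$, defined by (2.5) with the couplings of that phase. We require that $q_i+\tau\,\partial\mathcal F(p_i)$ lie in that phase for all $\tau\ge0$, and that $\mathcal F^{AB}(p_i)q_{iA}q_{iB}>0$.
- A *black hole* has $v_i>0$. Its charge $q_i$ is the residue of $Z$, and may lie in any phase.
- At most one center $\vec x_*$ is a *smooth nut*, with $v_*=1$ and $Z$ bounded. We set $q_*=0$.

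The conditions on a ring do not involve the vacuum. They hold on an open cone of charges containing $\partial\mathcal F(p_i)$.

By convexity,

$$Z^0=h+\sum_i\frac{q_i}{r_i}\tag{3.4}$$

lies in $\mathcal T$. Write $\phi_s(Z)=c_s\cdot Y(Z)$. We assume that $Z^0(\vec x_*)$ is not on a wall, and that $\phi_s(Z^0)$ has nonzero gradient wherever it vanishes. This holds for almost every value of any one horizon charge $q_i$. To see this, note that $\phi_s(Z^0)$ is a submersion in $q_i$, and apply Sard's theorem to the analytic pieces of its zero set.

Our main result is the following.

*For any such data and all sufficiently small $\epsilon>0$, there is a solution with moduli everywhere in $\mathcal K$. Its walls are compact $C^1$ surfaces. It has no Misner strings, and $t$ is a time function. It is smooth away from the walls, including at $\vec x_*$. It extends analytically through a horizon $S^1\times S^2$ at each ring and $S^3/\mathbb Z_{v_i}$ at each black hole.*

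Small $\epsilon$ means large electric charge. An overall rescaling turns the solution into one with dipoles $p_i$, charges $q_i/\epsilon^2$, positions $\vec x_i/\epsilon^2$ and the same vacuum. So every dipole charge in every phase is realized in every vacuum off the walls.

We construct the solution here and prove regularity in section 4. All $O$-estimates are uniform in $\epsilon$.

Choose disjoint closed balls $B_i$ about the centers, and a closed neighborhood $B_\infty$ of infinity. Take them so small that on each the direction of $Z^0$ stays in a compact subset of one phase, with couplings $D^{(i)}$. At a ring we ask the same of $Z^0+\tau\,\partial\mathcal F(p_i)$ for all $\tau\geq0$. The remaining region $N$ is bounded, and $Z^0(N)$ meets finitely many walls.

First replace $\mathcal F_{ABC}$ in (2.3) by a given bounded function $\mathcal D_{ABC}(\vec x)$, equal to $D^{(i)}$ on $B_i$. Let $\chi_i$ be smooth cutoffs supported in $B_i$ and equal to one near the center, or near infinity. Put

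$$S_A=\tfrac12\sum_i\chi_iVD^{(i)}_{ABC}b^Bb^C.$$

Let $S^0$ be the harmonic function with the same limit at infinity as $S$, the same poles at the centers with $v_i>0$, and no other poles. The solution of the linear problem is

$$Z_A=Z^0_A+S_A-S^0_A+\frac1{4\pi}\int d^3x'\,\frac{\big(\nabla^2S_A-V\mathcal D_{ABC}\nabla b^B\cdot\nabla b^C\big)(\vec x')}{|\vec x-\vec x'|}.\tag{3.5}$$

It is unique by Liouville's theorem. The numerator is $O(\epsilon^2)$ and vanishes near the centers and near infinity. Hence $Z-Z^0$ and its gradient are $O(\epsilon^2)$ on $N$. On the $B_i$ we have $Z=Z^0+O(\epsilon^2)$, except at a ring, where

$$Z=Z^0+\frac{\epsilon^2\,\partial\mathcal F(p_i)}{Vr_i^2}+O(\epsilon^2/r_i).\tag{3.6}$$

So for small $\epsilon$, $Z$ lies in the assigned phase on every $B_i$. It remains to make $\mathcal D$ self-consistent on $N$.

Let $\mathcal B$ be the set of Lipschitz functions $w$ on $N$ with $|w|\le\delta$ and $|\nabla w|\le\delta$. It is complete in the sup norm. For $w\in\mathcal B$, set $\mathcal D=\mathcal F_{ABC}(Y(Z^0+w))$ on $N$, and define $Tw=Z-Z^0$ by (3.5). For small $\delta$ this is well defined, and for $\epsilon^2\ll\delta$ it maps $\mathcal B$ to itself.

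To show that $T$ contracts, cover the zero set of $\phi_s(Z^0)$ by finitely many small cubes. By transversality we can arrange that in each cube the derivative of $\phi_s(Z^0)$ along one edge is at least $2\kappa>0$. The gradient of $\phi_s$ is Lipschitz. So for small $\delta$ the same derivative of $\phi_s(Z^0+w)$ is at least $\kappa$, and outside the cubes its sign does not depend on $w$.

For two functions $w,w'$, the signs can differ only where $\phi_s(Z^0+w)=O(\|w-w'\|)$. This set meets each line parallel to the chosen edge in a length $O(\|w-w'\|/\kappa)$. The kernel in (3.5) is at most $|\vec x_\perp-\vec x'_\perp|^{-1}$, which is integrable over the two transverse directions. Summing over cubes and walls,

$$\|Tw-Tw'\|\le\text{const}\cdot\epsilon^2\,\|w-w'\|.\tag{3.7}$$

Thus $T$ has exactly one fixed point in $\mathcal B$, and it solves (2.3). It is $C^1$ by (3.5), and its walls are $C^1$ graphs in the cubes.

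We turn to $\mu$. The divergence of (2.4) is

$$\nabla^2\mu=V\,\nabla(Z_A/V)\cdot\nabla b^A.\tag{3.8}$$

A particular solution is obtained as in (3.5), by cutting off the last two terms of $\mu$ in (2.5) and adding a Newton potential. We may add to it $m_\infty+\sum_im_i/r_i$. On each $B_i$ the solution then has the harmonic form of section 2.

The conditions (2.7) are linear equations for $(m_\infty,m_i)$, with one more unknown than equations. Their coefficients do not depend on $\epsilon$, and their inhomogeneous terms are $O(\epsilon)$. The homogeneous equations give $m_i=0$ at the rings. At the other centers, with $m_i=v_i\sigma_i$, they give

$$v_\infty\sigma_i-m_\infty+\sum_{j\ne i}\frac{v_j(\sigma_i-\sigma_j)}{|\vec x_i-\vec x_j|}=0.\tag{3.9}$$

The equations for the largest and smallest $\sigma_i$ force all $\sigma_i$ to be equal, with $m_\infty=v_\infty\sigma_i$. So the kernel is one-dimensional, spanned by $V$, and (2.7) has a solution of order $\epsilon$. We use the kernel to remove the pole of $\mu$ at $\vec x_*$, if there is such a center. The D0 charges are thus determined by the positions, up to this one constant.

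The right side of (2.4) is now divergence-free on all of $\mathbb R^3$. By (2.6) and (2.7) it is $O(\epsilon/r_i)$ at the centers and $O(\epsilon/r^3)$ at infinity. The Biot-Savart integral gives $\omega$, with $\nabla\cdot\omega=0$ and

$$\omega=O(\epsilon\log r_i)\ \text{ near }\vec x_i,\qquad\omega=O\big(\epsilon/(1+r)\big)\ \text{ elsewhere}.\tag{3.10}$$

## 4. Regularity

The delicate region for causality is near a ring, where the two terms of $\Sigma^2$ cancel at leading order. We control it by an inequality for the one-dimensional form of (2.3),

$$\zeta_A''(\tau)=\mathcal F_{ABC}(\eta)\,p^Bp^C,\qquad\eta=Y(\zeta).\tag{4.1}$$

Define

$$\sigma(\tau)=\int_0^\tau p\cdot\zeta,\qquad W=\mathcal F(\eta)-\sigma.\tag{4.2}$$

Here $p\cdot\zeta>0$, because $\mathcal F^{1/3}$ is positive and concave on $\mathcal K$.

Homogeneity gives $\mathcal F(\eta)'=\zeta\cdot\eta'=\frac12\eta\cdot\zeta'$ and $\eta\cdot\zeta''=\mathcal F_{AB}p^Ap^B$. Therefore

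$$W'=\zeta\cdot(\eta'-p),\qquad W''=\tfrac12\mathcal F_{AB}(\eta'-p)^A(\eta'-p)^B\le\frac{W'^2}{3\mathcal F}.\tag{4.3}$$

The last step is the reversed Cauchy-Schwarz inequality for the Lorentzian form $\mathcal F_{AB}$ and the timelike vector $\eta$. By Gronwall's lemma, once $W'\le0$ it stays so.

Apply this to $\zeta=\tau q+\tau^2\partial\mathcal F(p)$, where $(p,q)$ are the charges of a ring. Expanding at the two ends,

$$W\simeq\tau^{3/2}\mathcal F(Y(q))\quad(\tau\to0),\qquad W=\tfrac14\tau\,\mathcal F^{AB}(p)q_Aq_B+O(1)\quad(\tau\to\infty).\tag{4.4}$$

Since $W\to+\infty$, $W'$ must be positive everywhere. So for some $\kappa>0$, and uniformly for nearby $q$,

$$W\ge\kappa\min(\tau^{3/2},\tau).\tag{4.5}$$

Near the ring put $u=1/(r_iV)$ and $\tau=\epsilon^2u$. Shift $b$ by a constant so that $b=\epsilon pu+O(\epsilon r_i)$. This changes $q$ by $O(\epsilon^2)$. Then (2.5) gives

$$Z/V=\epsilon^{-2}\zeta(\tau)+O(1),\qquad\mu/V=\epsilon^{-3}\sigma(\tau)+O(\epsilon u).\tag{4.6}$$

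The gradient of $\mathcal F(Y(Z))$ with respect to $Z$ is $Y/2$, which at $Z/V$ is $O(u^{1/2}+\epsilon u)$. Using (4.5),

$$\mathcal F(Y(Z/V))-|\mu|/V\ \ge\ \kappa u\min(u^{1/2},\epsilon^{-1})-O(u^{1/2}+\epsilon u).\tag{4.7}$$

This exceeds $u$ when $u$ is larger than a fixed $u_0$ and $\epsilon$ is small. Since

$$\Sigma^2=V^4\big[\mathcal F(Y(Z/V))^2-(\mu/V)^2\big],$$

we get $\Sigma\ge V^2u$ there, which is much larger than (3.10).

Elsewhere the estimate is direct. Near a black hole $V\mathcal F^2$ is of order $r_i^{-4}$, while $V^2\mu^2=O(\epsilon^2r_i^{-4})$. In the remaining region $\mathcal F$ is bounded below, while $V^2\mu^2$ and $|\omega|^2$ are $O(\epsilon^2V)$. At $\vec x_*$ this uses $\mu=O(\epsilon r_*)$, shown next. Hence $\Sigma^2>|\omega|^2$ everywhere.

At $\vec x_*$, shift $b$ so that it vanishes there. Then $K$, $L$ and $M$ have no poles, and (2.7) gives $M(\vec x_*)=0$. So $\mu=O(\epsilon r_*)$, and $\Theta$, $Z$ and $k$ are bounded near this smooth point of $X$. They obey elliptic equations: $\Theta$ is closed and self-dual, $Z$ solves a Poisson equation, and $k$ is co-closed with $dk+*dk=Z_A\Theta^A$. The singularities are therefore removable.

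For the horizons we use the usual ingoing coordinates, as in [19]. On $B_i$, $r_iH$ is analytic in $r_i$ and the angles. The vector $\tilde Y=V^{1/2}Y$ solves

$$\mathcal F_A(\tilde Y)=\tfrac12D^{(i)}_{ABC}K^BK^C+VL_A,$$

so it is an analytic function of $H$ near $\Gamma_i$. Near a ring, expanding in $V$ gives

$$\mathcal F(\tilde Y)-V^2\mu=V^2\big(\tfrac14\mathcal F^{AB}(K)L_AL_B-M\big)+O(V^3).\tag{4.8}$$

Thus $\Sigma^2$ and $z^A$ are analytic in $H$ even at $V=0$, and at a ring

$$\Sigma^2(\Gamma_i)=\tfrac12\epsilon^2\mathcal F(p)\,\mathcal F^{AB}(p)q_Aq_B+O(\epsilon^4)>0.\tag{4.9}$$

At a black hole $\Sigma^2(\Gamma_i)=v_i\mathcal F(Y(q_i))^2+O(\epsilon^2)>0$.

By homogeneity, $\Sigma=\Sigma(\Gamma_i)/r_i^2+\Sigma_1/r_i+\text{analytic}$, with $\Sigma_1$ constant. Call the two singular terms $P$ and set $dt=dt'-P\,dr_i$. Then

$$ds_4^2=-\frac{(dt'+\omega)^2}{\Sigma}+\frac{2P}\Sigma(dt'+\omega)\,dr_i+(\Sigma-P)\Big(1+\frac P\Sigma\Big)dr_i^2+\Sigma r_i^2d\Omega^2.\tag{4.10}$$

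By (2.6) and (2.7), $d\omega$ is analytic in these coordinates and has no flux. So $\omega$ is analytic in a suitable gauge, and (4.10) is analytic and nondegenerate at $r_i=0$.

The two scalar prefactors in the 5D metric (2.8) have degree zero in $H$. The coefficients of $dt$ in the fiber and in the gauge potentials have degree $-1$. They produce only constant multiples of $dr_i/r_i$, which are removed by shifting $\psi$ and by gauge transformations. The horizon is a circle bundle of degree $v_i$ over $S^2$. This completes the proof.

## 5. Solutions in closed form

Equation (4.1) also gives exact solutions in which the flux is not small. Take $v_\infty>0$. Let $U=\sum_i\lambda_i/r_i$, with $\lambda_i>0$, have poles at any points where $V$ is regular. With $u=U/V$, set

$$K=pU,\qquad Z=V\zeta(u),\qquad\mu=V\sigma(u),\qquad\omega=0.\tag{5.1}$$

Since $V$ and $Vu$ are harmonic, (2.3) reduces to (4.1), and (2.4) holds identically. The function $\zeta$ is $C^1$ and piecewise quadratic. The poles of $U$ are rings, and the poles of $V$ are black holes.

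For any vacuum $h$ and any dipole $p$, both off the walls, one solution is

$$\eta=y+up,\qquad y=Y(h/v_\infty).\tag{5.2}$$

This is the straight-line flow familiar from magnetic strings [20]. By convexity it stays in $\mathcal K$, and it crosses each wall between $y$ and $p$ once, transversally. It has $W'=0$, so the rings have zero area.

Now change the initial slope to $\eta'(0)=p+\alpha y$, with $\alpha>0$ small. By transversality the crossing points and the coefficients of the quadratic pieces move by $O(\alpha)$. The flow stays in $\mathcal K$, and $\eta'-p=O(\alpha/(1+u)^2)$. Then (4.3) gives $W''=O(\alpha^2/(1+u)^3)$, so that

$$W'=3\alpha\mathcal F(y)+O(\alpha^2)>0\tag{5.3}$$

for all $u$. Hence $\Sigma^2=V^4W(W+2\sigma)$ is positive and grows like $r_i^{-4}$ at every center. The horizons are regular by the argument of section 4, and $t$ is a time function because $\omega=0$. These black Saturns cross any number of flops, and their centers may be placed anywhere.

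## 6. The 4D → 5D lift across flops

The reduction (2.8) applies to all these solutions, with the prepotential of the local phase. What changes is the equation for $H$. Define $L$ and $M$ everywhere by (2.5), with the couplings of one reference phase, and let $\beta_s=c_s\cdot b$.

Equations (2.3) and (3.2) give $\nabla^2L$. The divergence of (2.6) gives $2V\nabla^2M=-K\cdot\nabla^2L$. Away from the centers, therefore,

$$\nabla^2H=-4\pi\sum_s\rho_s\,(0,0,c_s,-\beta_s),\qquad\rho_s=\frac{n_s}{4\pi}V|\nabla\beta_s|^2\,\theta(-c_s\cdot Y).\tag{6.1}$$

This is exact, and replaces the statement that $H$ is harmonic.

The sources have a simple meaning. A D2-D0 particle of charge $\gamma_{s,j}=(0,0,c_s,-j)$ is in equilibrium where

$$\langle H,\gamma_{s,j}\rangle=V(\beta_s-j)=0.$$

So each element of (6.1) sits on its own equilibrium surface. The coarea formula gives

$$\rho_s\,d^3x=n_s\,dj\;\frac{|\nabla\langle H,\gamma_{s,j}\rangle|\,d^2a}{4\pi},\tag{6.2}$$

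where $d^2a$ is the area element of the surface $\beta_s=j$. The last factor is the density of lowest Landau level states of the particle on that surface. For a closed surface about a charge $\Gamma$ it integrates to $|\langle\Gamma,\gamma_{s,j}\rangle|$, the degeneracy of a halo [14].

The flopped region thus carries the charge of one full halo for each hypermultiplet and each D0 charge $j$. The sum over $j$ is an integral, as expected in classical supergravity. On the wall (2.8) gives $c_s\cdot z=\beta_s$. So the $j$-th halo ends exactly where $\gamma_{s,j}$ becomes massless.

No particles have been added: the full halos are the vacuum of one phase, described in the variables of another. That a conifold point exchanges empty and full halos is the Fermi flip of [15]. Equation (6.1) gives a back-reacted, non-spherical form of it.

One might hope to avoid these sources by using different Bates-Denef functions $L^\pm$ on the two sides of a wall. For two centers, with $V$ nonconstant, this is possible only if $\beta_s$ is constant on the wall.

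Indeed, since $Z$ is $C^1$, the difference $L^--L^+-\frac12n_sc_sV\beta_s^2$ vanishes on the wall together with its gradient. So there is an affine function $G$ of $1/r$ and $1/r_1$ such that the quadratic polynomial $GV-(c_s\cdot K)^2$ has a curve of double zeros. That polynomial must equal $\pm\Lambda^2$, with $\Lambda$ affine and zero on the wall. Restrict this identity to the line $V=0$. Either $c_s\cdot K$ is proportional to $V$, or $\pm\Lambda=c_s\cdot K-jV$ for a constant $j$. In both cases $\beta_s$ is constant on the wall.

The solutions of section 5 are of this special type. The basic example is not, as we now see.

Take the data (2.9), with $h$ and $p$ in different phases, and use the phase of the ring as reference. Integrating (6.1),

$$L=h+\frac q{r_1}+\sum_sc_s\int\frac{\rho_s(\vec x')\,d^3x'}{|\vec x-\vec x'|}.\tag{6.3}$$

Apply (2.7) at the ring, and for $v=0$ read off the charge at infinity. The relations (2.10) become

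$$2m\Big(v+\frac1R\Big)=p\cdot h+\sum_s(c_s\cdot p)\int\frac{\rho_s}{r_1},\qquad\tilde q_A=q_A+\tfrac12D_{ABC}p^Bp^C+\sum_sc_{sA}\int\rho_s.\tag{6.4}$$

These are also exact. Since $c_s\cdot p>0$, the ring is smaller than (2.10) predicts.

At large charge the walls lie where $h+q/r_1$ crosses them, up to relative corrections $O(\epsilon^2)$. They are spheres $r_1=a_s$, on which $\beta_s=c_s\cdot p/(r_1V)$ is not constant. Suppose each wall is crossed once, and take $v=0$. Outside the sphere,

$$\rho_s=\frac{n_s(c_s\cdot p)^2}{4\pi}\,\frac{R^2}{r\,r_1^4}.\tag{6.5}$$

The average of $1/r$ at fixed $r_1$ is $1/\max(r_1,R)$. Up to the same relative corrections,

$$\Big(\int\rho_s,\ \int\frac{\rho_s}{r_1}\Big)=n_s(c_s\cdot p)^2\times\begin{cases}\Big(\dfrac R{a_s}-\dfrac12,\ \ \dfrac R{2a_s^2}-\dfrac1{6R}\Big),&a_s<R,\\[3mm]\Big(\dfrac{R^2}{2a_s^2},\ \ \dfrac{R^2}{3a_s^3}\Big),&a_s>R.\end{cases}\tag{6.6}$$

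The new term in $\tilde q$ is quadratic in $p$, like the Chern-Simons term in (2.10). Unlike that term it depends on the vacuum, and it tends to zero as $h$ approaches the wall.

For example, the resolved 16-node quintic studied in [11] has $\mathcal F=\frac56(Y^1)^3+2(Y^1)^2Y^2$, with $c=(0,1)$ and $n=16$. Its wall is $4Z_1=5Z_2$, so

$$a=\frac{5q_2-4q_1}{4h_1-5h_2}.$$

The dipole $p=(5,-1)$ lies in the flopped phase. It supports a ring in the unflopped vacuum, where the solutions of [1] do not apply.

Rings of all phases are therefore available to contribute to (1.1) in any one vacuum, although we have not counted their states. Outside the family of section 5, we have proved existence only at large electric charge, with $q_i$ and $p_i$ in a common phase at each ring and with non-negative D6 charges. Equations (6.1) and (6.4) do not rely on the charges being large.
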